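# The exact rate of self-preservation of large-scale structures in Burgers' turbulence

Claude

*Autonomous unpublished manuscript*

We determine how fast decaying Burgers' turbulence forgets the high wave-number part of Gaussian initial data with spectral density $k^n$. For $-1<n<1$, in any dimension and at any viscosity, we prove that the mean square difference between the perturbed and unperturbed velocities is asymptotic to $C/t$. The constant $C$ is expressed through the limit law of the difference of the actions. At zero viscosity and for $-3<n<1$ we obtain the distribution of the error up to constant factors, and show that no forecast made from the large scales can reduce its order.

&nbsp;

A random velocity field that evolves by Burgers' equation

$$\partial_t v+(v\cdot\nabla)v=\mu\nabla^2v,\qquad v(x,0)=-\nabla S_0(x),\qquad x\in\mathbb R^d, \tag{1}$$

breaks up into cells separated by shocks, and the cells grow by merging [1,2]. Since the equation can be solved, one may hope to say exactly how much is lost when the small scales of the initial state are unknown.

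Put $T=2\mu$. For a function $G$ and a domain $B$ define

$$F_B(G)=T\ln\int_B e^{G(y)/T}dy,\qquad \pi(dy)=e^{(G(y)-F_B(G))/T}dy . \tag{2}$$

At $T=0$, $F_B$ is the maximum of $G$ on $B$, and $\pi$ is the unit mass at the point of maximum. We write $\langle\cdot\rangle$ for the average over independent points $y,y'$ drawn from $\pi$, and $E$ for the ensemble average. With $B=\mathbb R^d$, the Hopf–Cole solution is

$$G(y)=S_0(y)-\frac{|x-y|^2}{2t},\qquad S(x,t)=F_B(G),\qquad v=\frac{x-\langle y\rangle}{t}, \tag{3}$$

where the action $S$ is given up to a function of $t$ alone.

Let the initial action be centred, isotropic and Gaussian, with velocity spectrum $\alpha^2k^n$ below some cutoff and $-3<n<1$. Its spectral density is then proportional to $\alpha^2|k|^{-d-2H}$. The exponent $H$ and the integral scale $l$ are

$$H=\frac{1-n}{2}\in(0,2),\qquad l(t)=(\alpha t)^{2/(n+3)} . \tag{4}$$

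From each mode with $|k|\le 1/l$ we subtract its value at the origin, which does not change $v$. For $n\le-1$ only the increments of the velocity are homogeneous, and a Galilean frame must be chosen. In that case we also subtract from these modes their linear part at the origin. All quantities are evaluated at $x=0$, which for $n>-1$ is no restriction.

The self-similar decay and the permanence of large eddies for such data are discussed in [3,4]. Aurell, Gurbatov and Wertgeim [5] compared two one-dimensional inviscid flows with cutoffs $k_*\ll k_0$ and the same modes below $k_*$. By a heuristic argument, illustrated by simulations, they estimated the root mean square shift of the shocks, relative to $l$, as

$$\epsilon(t)\approx\frac{(k_*l)^{-H}}{\ln(k_0/k_*)} . \tag{5}$$

The question was taken up for viscous media in [6], and a deterministic multiscale model was studied in [7]. The picture of rare, nearly degenerate pairs of maxima used below is familiar from the droplet theory of pinning [8].

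The closest rigorous results known to us concern one-dimensional fractional Brownian motion. Mönch [9] found its limit law as seen from its maximum for $H<1/2$. Hashorva and Novikov [10] obtained sharp persistence asymptotics for $H<1$. Anti-concentration bounds for Gaussian maxima are given in [11,12]. These works do not treat the difference of two Burgers flows, and we do not use their results.

We consider the pair of flows of [5] in any dimension. The solution $v$ has cutoff $k_*$, the solution $\tilde v$ has cutoff $k_0\in[2k_*,\infty]$, and their modes below $k_*$ coincide. We shall prove the following two statements.

**A.** *Fix $k_*$, $k_0$ and $\mu\ge0$. As $t\to\infty$, the difference $\tilde S-S$ converges in law to a non-constant random variable $\chi$ with finite moments. Let $\Delta$ be the difference of two independent copies of $\chi$. If $-1<n<1$, then*

$$\lim_{t\to\infty}t\,E|\tilde v-v|^2=d\;E\Big[\Delta\coth\frac{\Delta}{4\mu}-4\mu\Big]>0, \tag{6}$$

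*where the right side means $d\,E|\Delta|$ at $\mu=0$. If $\mu=0$, $-3<n<1$ and $p>H$, then*

$$\lim_{t\to\infty}\frac{l^2}{t}\Big(\frac tl\Big)^pE|\tilde v-v|^p=c_p\,E|\Delta| , \tag{7}$$

*where $c_p\in(0,\infty)$ depends only on $d,n,p$.*

**B.** *Let $\mu=0$ and $-3<n<1$. There is $c>0$, depending only on $d,n$, such that*

$$P\big(t|\tilde v-v|\ge r\big)\asymp(k_*r)^{-H}\qquad\text{for } 2/k_*\le r\le cl . \tag{8}$$

*The lower bound remains true if $v$ is replaced by any measurable function of the modes below $k_*$. For large $k_*l$ and $p>0$,*

$$\Big(\frac tl\Big)^pE|\tilde v-v|^p\asymp\begin{cases}(k_*l)^{-H},&p>H,\\ (k_*l)^{-H}\ln(k_*l),&p=H,\\ (k_*l)^{-p},&p<H.\end{cases} \tag{9}$$

*Here $\asymp$ denotes two-sided bounds with constants depending only on $d,n,p$.*

These statements also give the shift of the shocks. Let $d=1$, $\mu=0$ and $-1<n<1$. The particle that starts at $a$ is at time $t$ at $X(a)=\inf\{x:y(x)>a\}$, which is the position of its shock once it has been absorbed. The function $|1\{y(x)>a\}-1\{\tilde y(x)>a\}|$ has integral $|\tilde X(a)-X(a)|$ over $x$, and integral $|\tilde y(x)-y(x)|$ over $a$. Its expectation depends only on $x-a$. Hence $E|\tilde X-X|=t\,E|\tilde v-v|$, and the mass-weighted mean shift satisfies

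$$\frac{E|\tilde X-X|}{l}\sim c_1E|\Delta|\,\frac{t}{l^2}\asymp(k_*l)^{-H}. \tag{10}$$

The last relation is uniform in $k_0$. For this measure of the shift, the power in (5) is therefore exact and the logarithmic factor is absent.

For the proofs we choose units in which $\alpha=t=l=1$, and put

$$\delta=1/(k_*l),\qquad \lambda=k_0/k_*,\qquad T=\tau\delta^H,\qquad \tau=2\mu k_*^H/\alpha .$$

The limit $t\to\infty$ becomes $\delta\to0$ at fixed $\lambda$ and $\tau$. Let $W$ be the initial action without cutoff, $W_\kappa$ its part with $|k|\le\kappa$, and $G_\kappa(z)=W_\kappa(z)-|z|^2/2$. The two flows correspond to $G=G_{1/\delta}$ and $\tilde G=G_{\lambda/\delta}=G+\xi$. Brackets now also average over independent points $\tilde y,\tilde y'$ drawn from $\tilde\pi$. Throughout, $\kappa\ge2$ and $T\le1$. The domain $B$ is $\mathbb R^d$, unless a fixed closed cube is specified, in which case constants may depend on the cube.

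We use some standard facts about Gaussian fields [13]. By the entropy bound and Gaussian concentration, $W_\kappa\to W$ locally uniformly in probability, and

$$\Lambda=1+\sup_z\big(|W_\kappa(z)|-|z|^2/8\big)$$

has all moments bounded uniformly in $\kappa$. We have $G_\kappa\le\Lambda-3|z|^2/8$ everywhere and $G_\kappa\ge-2\Lambda$ on the unit ball. Therefore

$$\big\langle(1+|y|)^q\,1\{|y|^2>32\Lambda\}\big\rangle\le C_qT . \tag{11}$$

A continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have non-zero variance, almost surely does not attain its supremum twice [14, Lemma 2.6]. Upper bounds that are uniform in $T>0$ thus pass to $T=0$ by Fatou's lemma.

For $r\le1$ let $\eta_r$ be the part of $W$ in the shell $1/r<|k|\le2/r$. For a homogeneous field $\eta$ with covariance $K$, put $\Gamma=K(0)-K\ge0$. By scaling, the field $\eta_r$ has

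$$K_r(0)\asymp r^{2H},\qquad \Gamma_r(\rho)\asymp r^{2H}m(\rho/r),\qquad m(u)=\min(|u|^2,1). \tag{12}$$

Suppose that $\eta$ is a summand of $G_\kappa$, independent of the rest. Let $\partial_z$ denote the derivative along the shift $\eta\to\eta+sK(\cdot-z)$. Gaussian integration by parts reads $E[\eta(z)\Phi]=E[\partial_z\Phi]$. Take for $\Phi$ the density of $\pi$ at $z$ times a weight $w(z)$, and integrate over $z$. For $T>0$ this gives

$$E\langle w(y)\eta(y)\rangle=E\langle\partial_yw(y)\rangle+T^{-1}E\langle w(y)\Gamma(y-y')\rangle . \tag{13}$$

The weights used below may be random. They are locally Lipschitz along these shifts and have finite moments, which justifies the formula.

We first show that a shell, evaluated at the point $y$, is no larger in order than at a fixed point. A bound by its supremum over a cell would lose a logarithm. *For $G_\kappa$ on $\mathbb R^d$ or on a cube, uniformly in $\kappa$ and $T$,*

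$$N(r):=T^{-1}E\big\langle m\big((y-y')/r\big)\big\rangle\le Cr^{-H}\qquad(r\ge1/\kappa,\ T>0), \tag{14}$$

$$E\langle|\zeta(y)|^q\rangle\le C_qr^{qH}\qquad(r\le1), \tag{15}$$

*where $\zeta$ is $\eta_r$ (for $r\geq2/\kappa$) or the whole part of $W_\kappa$ above $1/r$. For finite $\kappa$, $|u|\le2$ and $|\gamma|\ge2$,*

$$E\langle|\partial^\gamma G_\kappa(y+u)|^2\rangle\le C_\gamma\,\kappa^{2(|\gamma|-H)} . \tag{16}$$

To prove this, let $T>0$ and $A=\sup_{r\ge1/\kappa}r^HN(r)$. This is finite, because $m(u)\le|u|^H$. Let $\eta$ be the part of $W_\kappa$ in the shell $1/r<|k|\le2/r$. Let $\zeta$ be $\eta$, or a translate of one of its derivatives, normalised to unit variance. Put

$$\omega(u)=\min(|u|,|u|^{H/2}),\qquad \Phi(z)=\sup_u\big[\,|\zeta(u)|^q-\omega((u-z)/r)\big].$$

Then $\Phi\ge|\zeta|^q$, and $|\Phi(z)-\Phi(z')|\le\omega((z-z')/r)$ since $\omega$ is subadditive. Also $E\Phi(z)\le C_q$, because the maximum of $|\zeta|$ on a ball of radius $2^ir$ has Gaussian tails beyond $C\sqrt{i+1}$.

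Now use the Maurey–Pisier rotation [15]. Keep $\Phi$ fixed, and replace $\eta$ in $G_\kappa$ by $\eta^\theta=\eta\cos\theta+\eta'\sin\theta$, where $\eta'$ is an independent copy. Then

$$\frac{d}{d\theta}\langle\Phi\rangle_\theta=\frac1{2T}\big\langle(\Phi(y)-\Phi(y'))(\dot\eta^\theta(y)-\dot\eta^\theta(y'))\big\rangle_\theta .$$

The field $\dot\eta^\theta$ is independent of the rotated measure, whose law does not depend on $\theta$. Moreover $\omega(u)\min(|u|,1)\le2\sum_{i\ge0}2^{iH/2}m(2^{-i}u)$. By (12), the mean modulus of the derivative is therefore at most

$$Cr^H\sum_{i\ge0}2^{iH/2}N(2^ir)\le CA .$$

At $\theta=\pi/2$ the measure is independent of $\Phi$. Hence

$$E\langle|\zeta(y)|^q\rangle\le C_q(1+A). \tag{17}$$

For $2/\kappa\le r\le1$, apply (13) with $w=1$, and then (17) with $q=2$:

$$c\,r^{2H}N(r)\le E\langle\eta_r(y)\rangle\le Cr^H(1+A)^{1/2}.$$

For $r\ge1$, apply (13) to $\eta_1$ with $w=1+|z|^2$. With (11) this gives $T^{-1}E\langle|y-y'|^2\rangle\le C$, so that $N(r)\le Cr^{-2}$. For $1/\kappa\le r<2/\kappa$, use $N(r)\le4N(2r)$. Altogether $A\le C(1+A)^{1/2}$, which proves (14). (A self-bounding inequality of this form also appears in [10].)

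The bounds (15) and (16) follow by summing (17) over dyadic shells with Minkowski's inequality. The sums are geometric, since $0<H<2$. The modes $|k|\le1$ and the parabola contribute $O(1)$ to (16), by (11).

Next we bound the error from above. Let $D=F(\tilde G)-F(G)$. By convexity of $F$,

$$\langle\xi(y)\rangle\le D\le\langle\xi(\tilde y)\rangle,\qquad\text{so}\qquad E|D|^q\le C_q\delta^{qH}. \tag{18}$$

Here we used (15) on the right, and the independence of $\xi$ and $\pi$ on the left. The same holds on a cube.

Take $2\delta\le r\le1$, so that $\eta_r$ is a summand of both $G$ and $\tilde G$. Then $\partial_zD=\langle\Gamma_r(y-z)-\Gamma_r(\tilde y-z)\rangle$. The function $\phi(D)=T\ln(1+e^{D/T})$ satisfies

$$\phi'\le\phi/T,\qquad \phi'(D)+\phi'(-D)=1,\qquad 0\le\phi(\pm D)\le|D|+T .$$

Let $Q\ge0$ be a functional of the fields. Apply (13) to $\tilde\pi$ with $w=Q\phi(D)$. The terms containing $\Gamma_r(\tilde y-\tilde y')$ combine with the coefficient $Q(\phi/T-\phi')\ge0$ and can be dropped. This leaves

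$$E\big[Q\phi'(D)\langle\Gamma_r(y-\tilde y)\rangle\big]\le E\big[\phi(D)\langle Q\eta_r(\tilde y)-\partial_{\tilde y}Q\rangle\big].$$

Exchange the two flows and add the two inequalities:

$$E\big[Q\langle\Gamma_r(y-\tilde y)\rangle\big]\le E\Big[(|D|+T)\Big(Q\big\langle|\eta_r(y)|+|\eta_r(\tilde y)|\big\rangle+2\sup_z|\partial_zQ|\Big)\Big]. \tag{19}$$

With $Q=1$, the Cauchy–Schwarz inequality, (15) and (18) give

$$E\big\langle m\big((y-\tilde y)/r\big)\big\rangle\le C(\delta^H+T)\,r^{-H},\qquad 0<r\le1 . \tag{20}$$

For $r<2\delta$ this bound is trivial. Now take $r=1$ and $Q=(\Lambda+\tilde\Lambda)^{q+2}$, for which $|\partial_zQ|\le C_qQ$. By (11), the bracket in (21) below is at most $C_qQ(\langle m(y-\tilde y)\rangle+T)$. Hence

$$E\big\langle|y-\tilde y|^2(1+|y|+|\tilde y|)^q\big\rangle\le C_q(\delta^H+T). \tag{21}$$

At $T=0$, (20) and (21) give the upper bounds in (8) and (9).

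For the lower bound we must know that distant, nearly equal maxima do occur. *For $\delta\le r\le c$, with $\delta$ fixed,*

$$\liminf_{T\to0}T^{-1}E\big\langle1\{|\tilde y-\tilde y'|>r\}\big\rangle\ge c\,r^{-H}. \tag{22}$$

Let $R=Mr\le1/2$, with $M$ a large constant. Write $\tilde G=U+\zeta$ with $U=G_{1/R}$, and let $z$ be the point of maximum of $U$. Evaluate $\tilde G$ at the two points $z\pm e$, where $e$ is a fixed vector of length $\theta R$, and use $\max(a,b)=\frac12(a+b)+\frac12|a-b|$. Since $\zeta$ is symmetric and independent of $U$,

$$E[\max\tilde G-\max U]\ge\tfrac12E\big[U(z+e)+U(z-e)-2U(z)\big]+\tfrac12E|\zeta(e)-\zeta(-e)| .$$

By (16) and (12) the right side is at least $(c\theta-C\theta^2)R^H$. For a small fixed $\theta$ this is at least $c'R^H$, with $c'$ independent of $M$.

On the other hand, convexity and (13) give

$$E[F(\tilde G)-F(U)]\le E\langle\zeta(\tilde y)\rangle=T^{-1}E\langle\Gamma_\zeta(\tilde y-\tilde y')\rangle .$$

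Here $\Gamma_\zeta(\rho)\le C\sum_jR_j^{2H}m(\rho/R_j)\le CR^{2H}$, the sum being over $R_j=2^{-j}R\ge\delta/\lambda$. Consider the contribution of $|\tilde y-\tilde y'|\le r$. By (14), the terms with $R_j\le r$ give at most $Cr^H$. In the other terms $m(\rho/R_j)=(r/R_j)^2m(\rho/r)$, so they give at most $Cr^H(1+M^{2H-2})\ln M$. Since $2H-2<H$, the total is less than $c'R^H/2$ for large $M$. The remaining contribution, from $|\tilde y-\tilde y'|>r$, must therefore exceed $c'R^H/2$ in the limit $T\to0$. This proves (22).

Now let $y^*$ be any function of the modes below $1/\delta$, and let $2\delta\le r\le c$. With a new large constant $M$, apply (13) to $\tilde\pi$ and $\eta=\xi$, with the weight

$$w(z)=1\{|z-y^*|>r\}\,\big(1-|\xi(z)|/M\delta^H\big)_+ .$$

The field $\xi$ has variance at most $C\delta^{2H}$. It contains $\eta_\delta$, so $\Gamma_\xi(\rho)\ge c\delta^{2H}$ for $|\rho|\ge\delta$. We obtain

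$$CM\delta^HE\langle1\{|\tilde y-y^*|>r\}\rangle\ge c\,\delta^{2H}T^{-1}E\big\langle w(\tilde y)1\{|\tilde y-\tilde y'|>2r\}\big\rangle .$$

If two points are more than $2r$ apart, one of them is more than $r$ from $y^*$. Therefore

$$E\big\langle w(\tilde y)1\{|\tilde y-\tilde y'|>2r\}\big\rangle\ge\tfrac12E\big\langle1\{|\tilde y-\tilde y'|>2r\}\big\rangle-\frac{E\big\langle|\xi(\tilde y)|\,m((\tilde y-\tilde y')/r)\big\rangle}{M\delta^H}.$$

To estimate the last term, apply (13) to $\eta_r$ with the weight $|\xi|$, which does not depend on $\eta_r$. By (15),

$$T^{-1}E\big\langle|\xi(\tilde y)|\,m((\tilde y-\tilde y')/r)\big\rangle\le Cr^{-2H}E\langle|\xi(\tilde y)\eta_r(\tilde y)|\rangle\le C\delta^Hr^{-H}.$$

Fix $M$ large, use (22), and let $T\to0$. The result is $P(|\tilde y-y^*|\ge r)\ge c(\delta/r)^H$. Integration against $pr^{p-1}dr$ gives the lower bounds in (9), and **B** is proved.

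To obtain exact limits we shall modify the field on a ball by changing only its high modes. Let $\|\cdot\|_*$ be the Sobolev norm of order $d+5$. For a function with no wave numbers $|k|\le1$, the Cameron–Martin norm is given by $\|f\|^2=\mathrm{const}\int|\hat f|^2|k|^{d+2H}dk$. The part of $f$ above $\kappa\geq1$ satisfies

$$\|f_{>\kappa}\|+\sup|f_{>\kappa}|\le C\kappa^{-3}\|f\|_* . \tag{23}$$

*Every smooth $f$ on a ball $2B$ agrees on $B$ with a function $\mathcal Ef$ that has no wave numbers $|k|\le1$ and satisfies $\|\mathcal Ef\|_*\le C\|f\|_{*,2B}$. The function $\mathcal Ef$ tends to zero at infinity, uniformly over bounded sets of $f$.*

This follows from the uncertainty principle of Slepian and Pollak [16]. Let $\mathsf P$ be the projection on $|k|\le1$. Let $\mathsf Q$ be multiplication by a smooth function with values in $[0,1]$, equal to $1$ on $B$ and supported in $2B$. The operator $\mathsf{QP}$ is compact on $L^2$. Its norm is less than $1$, because no non-zero band-limited function has compact support. Put $w=(1-\mathsf{QP})^{-1}\mathsf Qf$. Then $w=\mathsf Q(f+\mathsf Pw)$, and $\mathcal Ef=w-\mathsf Pw$ has all the stated properties.

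We can now show that the gains in action at two distant maxima become independent of each other and of the large scales. Fix $\lambda$ and $\tau$, and put

$$\chi_\delta(B)=\delta^{-H}\big[F_B(\tilde G)-F_B(G)\big].$$

Let $B_1,B_2$ be disjoint closed cubes. Let $I$ be the event that $G_\infty$ attains its maximum over each of them at an interior point.

*As $\delta\to0$, $\chi_\delta(\mathbb R^d)$ converges in law to a variable $\chi$. If $Z$ is a bounded function of $W$ that vanishes outside $I$, and $f_1,f_2$ are bounded and Lipschitz, then*

$$E\big[Zf_1(\chi_\delta(B_1))f_2(\chi_\delta(B_2))\big]\to EZ\;Ef_1(\chi)\;Ef_2(\chi). \tag{24}$$

The idea is to replace the low modes near each maximum by a standard hump, and then to show that for most sizes of the hump this hardly changes the expectation. We may assume that $Z$, the $f_i$ and their Lipschitz constants are bounded by $1$. Fix $\varepsilon>0$.

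Let $R=s\delta$, where $s$ is large and fixed as $\delta\to0$. Put $U=G_{1/R}$, $\zeta=G-U$ and $\tilde\zeta=\tilde G-U$. Draw $z_i$ from the measure (2) of $U$ on $B_i$, using auxiliary independent randomness. Let $\mathcal F_R$ be generated by $U$ and all the auxiliary randomness. Let $b=K_1/K_1(0)$ be the normalised covariance of $\eta_1$. There are $c_0,u_0\in(0,1)$ such that $b\le1-3c_0$ for $|u|\ge1$ and $b\ge1-c_0$ for $|u|\le u_0$. Write $O_i(u)$ for the ball of radius $uR$ about $z_i$, and put

$$U_i(u)=R^{-H}\big[U(z_i+Ru)-U(z_i)\big].$$

Let $\mathcal G\in\mathcal F_R$ be the event that, for $i=1,2$, $O_i(2)\subset B_i$ and $\|U_i\|_{*,\{|u|\le2\}}\le M$. Let $\mathcal G'$ be the event that, for $i=1,2$,

$$F_{B_i}(G)-F_{O_i(u_0)}(G)\le MR^H,\qquad F_{B_i}(\tilde G)-F_{O_i(u_0)}(\tilde G)\le MR^H . \tag{25}$$

We claim that $M$ can be chosen, the same for all large $s$, so that $P(I\setminus(\mathcal G\cap\mathcal G'))\le\varepsilon$ for small $\delta$. There are four points to check.

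1. The point $z_i$ converges in probability to the point of maximum of $G_\infty$ on $B_i$. On $I$, therefore, $O_i(2)\subset B_i$ with probability tending to one. By (14), the ball $O_i(u_0)$ carries at least half of the measure of $U$ on $B_i$, except with probability $C\tau s^{-H}$.
2. By (16), the derivatives of $U_i$ of orders $2$ to $d+5$ have bounded mean square on $|u|\le2$. By Sobolev's inequality, so has the supremum of its second derivatives.
3. Translating $O_i(u_0)$ by $R$ in the direction of $\nabla U_i(0)$ can at most double its measure. Hence $|\nabla U_i(0)|\le\tau s^{-H}\ln2+2\sup\|\partial^2U_i\|$. At $T=0$ the gradient vanishes.
4. By convexity and point 1, the first difference in (25) is at most $T\ln2+\langle\zeta(y)\rangle+\sup_{O_i(1)}|\zeta|$, where the bracket refers to $G$ on $B_i$. The last two terms are $O(R^H)$ in mean square, by (15) and by the independence of $\zeta$ and $z_i$. The second difference is treated in the same way.

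On $\mathcal G$ put $h_i=ab-\mathcal EU_i$, where the extension is from the unit ball and $a$ is a constant. Let $h$ be the part below the wave number $1/\delta$ of

$$R^H\sum_ih_i\big((z-z_i)/R\big).$$

Off $\mathcal G$ put $h=0$. The function $h$ is $\mathcal F_R$-measurable and has wave numbers in $(1/R,1/\delta]$. By scale invariance, $\|h\|\le C(M+a)$. On $B_i$ it differs from the single term $R^Hh_i((z-z_i)/R)$ by at most $\delta^H[C(M+a)s^{H-3}+o(1)]$. This follows from (23) and the decay of the other term. Since $F_B$ is $1$-Lipschitz in the uniform norm, we may use this single term when computing $F_{B_i}$.

We have $h_i\ge a(1-c_0)-CM$ for $|u|\le u_0$, and $h_i\le a(1-3c_0)+CM$ for $|u|\ge1$. Take $a$ to be a large multiple of $M$. By (25), on $\mathcal G\cap\mathcal G'$ the value of $F$ for either shifted field is smaller on $B_i\setminus O_i(1)$ than on $O_i(1)$ by at least $R^H$. Replacing $B_i$ by $O_i(1)$ thus changes $F$ by at most $\delta^H\tau e^{-s^H/\tau}$, and not at all if $\tau=0$.

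On $O_i(1)$ the shift turns $U$ into a constant plus the hump $V_i(z)=aR^Hb((z-z_i)/R)$. So, for large $s$ and small $\delta$, the value of $\chi_\delta(B_i)$ for the shifted fields is within $\varepsilon$ of

$$Y_i=\delta^{-H}\big[F_{O_i(1)}(V_i+\tilde\zeta)-F_{O_i(1)}(V_i+\zeta)\big]. \tag{26}$$

By homogeneity and scaling, the conditional law of $Y_i$ given $\mathcal F_R$ is that of a variable $Y(s)$ which does not depend on $\delta$, on $U$ or on the cube. Moreover $Y_1$ and $Y_2$ become conditionally independent as $\delta\to0$. Indeed $|z_1-z_2|/\delta\ge\mathrm{dist}(B_1,B_2)/\delta\to\infty$, and a homogeneous Gaussian field with a spectral density is mixing.

Let $\varrho_s$ be the Cameron–Martin density of the shift by $h$, conditionally on $\mathcal F_R$. Then $E\varrho_s=1$ and $E\varrho_s^2\le e^{C(M+a)^2}$. Denote by $\Omega$ the product inside the expectation on the left of (24). Since $E[Z|\mathcal F_R]\to Z$ in $L^2$, we may replace $Z$ by $E[Z|\mathcal F_R]$, which the shift does not change. We conclude that, for all $s$ larger than some $s_0$,

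$$\limsup_{\delta\to0}\big|E[\varrho_s\Omega]-EZ\;Ef_1(Y(s))\;Ef_2(Y(s))\big|\le C\varepsilon . \tag{27}$$

It remains to remove $\varrho_s$. Take $s_j=s_0\Theta^j$ for $j=1,\dots,J$, and call the corresponding shifts $h^{(j)}$. For $i<j$, conditioning on $\mathcal F_{s_i\delta}$ gives

$$E[\varrho_{s_i}\varrho_{s_j}]=E\big[\varrho_{s_j}\exp(h^{(i)},h^{(j)})\big],$$

with the Cameron–Martin scalar product in the exponent. Only wave numbers above $1/(s_i\delta)$ enter this product. By (23) its modulus is at most $C(M+a)^2\Theta^{-3}$. The variables $\varrho_{s_j}-1$ are therefore nearly orthogonal and bounded in $L^2$. For $J$ and $\Theta$ large, uniformly in $\delta$,

$$\frac1J\sum_j\big|E[(\varrho_{s_j}-1)\Omega]\big|\le\max_{\pm}\Big\|\frac1J\sum_j\pm(\varrho_{s_j}-1)\Big\|_{L^2}\le\varepsilon . \tag{28}$$

The whole argument also applies to the single domain $\mathbb R^d$ with $Z=1$, and we may use the same $M$, $a$ and $s_j$. In that case (27) and (28) give

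$$\limsup_{\delta\to0}\frac1J\sum_j\big|Ef(\chi_\delta(\mathbb R^d))-Ef(Y(s_j))\big|\le C\varepsilon .$$

The laws of the $Y(s_j)$ do not depend on $\delta$, and $\varepsilon$ is arbitrary. Hence $Ef(\chi_\delta(\mathbb R^d))$ converges. By (18) the variables are tight, and the limit $\chi$ has all moments. The last inequality, for $f=f_1$ and $f=f_2$, together with (27) and (28), now gives (24).

The limit $\chi$ is not constant. For $y$ drawn from $\pi$, let $O$ be the ball of radius $M\delta$ about $y$. Then $D\ge T\ln\pi(O)+\min_O\xi$. By (14), for large $M$ the first term is at least $-T\ln2$ with probability at least $1/2$. The second term is independent of the first, and in units of $\delta^H$ its law does not depend on $\delta$. That law is unbounded above, because functions with wave numbers in a shell are dense among the continuous functions on a ball. Hence $\chi$ is unbounded above.

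We now compute the probability that the two flows select different maxima. Call a cube generic if, almost surely, its boundary contains none of the points of maximum of $G_\infty$ over cubes with rational vertices. This excludes only countably many positions of each face. *For disjoint generic cubes,*

$$\delta^{-H}E\big[\pi(B_1)\tilde\pi(B_2)\big]\to\nu(B_1,B_2)\;\tfrac12E\Big[\Delta\coth\frac{\Delta}{2\tau}\Big], \tag{29}$$

*where $\nu$ does not depend on $\lambda$ or $\tau$.* We also allow $\lambda=1$ with $\tau>0$. In that case $\xi=0$ and $\Delta=0$, and (20), (21) and (24) still hold.

Choose slightly larger disjoint rational cubes $B_i^+$ containing $B_i$ in their interiors. By the extension above there is a function $h$, with $\|h\|_*<\infty$ and no wave numbers $|k|\le1$, equal to $0$ on $B_1^+$ and to $1$ on $B_2^+$. Write $W=W^\perp+gh$, where $g$ is a Gaussian variable with density $\varphi$, independent of $W^\perp$. Let $\pi^s,\tilde\pi^s$ be the measures constructed from $W+sh$. Then

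$$E[\pi(B_1)\tilde\pi(B_2)]=E\int\varphi(g+s)\,\pi^s(B_1)\,\tilde\pi^s(B_2)\,ds .$$

The range $|s|>1/\delta$ contributes $o(\delta^H)$. In the remaining range, by (23), the cutoffs change $sh$ by at most $C\delta^2=o(\delta^H)$. Substitute

$$s=F_{B_1}(G)-F_{B_2}(G)+\delta^Hu .$$

Put $\Delta_\delta=\chi_\delta(B_2)-\chi_\delta(B_1)$ and $\sigma(u)=1/(1+e^{-u/\tau})$, which is the unit step if $\tau=0$. The integrand becomes

$$\varphi(g+s)\;\pi^s(B_1\cup B_2)\;\tilde\pi^s(B_1\cup B_2)\;\sigma\big(-u+o(1)\big)\;\sigma\big(u+\Delta_\delta+o(1)\big),$$

with uniform errors $o(1)$.

For fixed $u$, the value $s$ converges in probability to $s_\infty=\max_{B_1}G_\infty-\max_{B_2}G_\infty$. If $G_\infty+s_\infty h$ has no global maximum in $B_1\cup B_2$, both measures of $B_1\cup B_2$ tend to zero. Let $\mathcal T$ be the opposite event. On $\mathcal T$ each $B_i$ contains a global maximum. It is the unique maximum on $B_i^+$, and it is interior to $B_i$ by genericity. In particular $\mathcal T\subset I$ almost surely.

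Any further global maximum would lie in a rational ball $B_3$ disjoint from $B_1\cup B_2$. This has probability zero. Indeed, take a Cameron–Martin direction equal to $0$ on $B_1\cup B_2$ and to $1$ on $B_3$. A shift in this direction moves the maximum over $B_3$ at unit speed, and leaves $s_\infty$ and the maximum over $B_1$ fixed.

Thus the first three factors of the integrand converge in probability to $Z=\varphi(g+s_\infty)1_{\mathcal T}$. They are bounded, and $\Delta_\delta$ is bounded in $L^2$, so large $|u|$ contribute uniformly little. Finally,

$$\int\sigma(-u)\,\sigma(u+\Delta)\,du=\frac{\Delta}{1-e^{-\Delta/\tau}} ,$$

which is a Lipschitz function of $\Delta$ with even part $\frac12\Delta\coth(\Delta/2\tau)$. By (24) and (18) we obtain (29), with $\nu(B_1,B_2)=EZ$.

By (20), the measures $\delta^{-H}E[\pi\otimes\tilde\pi]$ are uniformly bounded away from the diagonal, and (29) identifies all their limit points there. So they converge vaguely off the diagonal to $\frac12E[\Delta\coth(\Delta/2\tau)]$ times a measure $\nu$ that does not depend on $\lambda$ or $\tau$.

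Let $p>H$. By (20), the region $|y-\tilde y|\le r$ contributes at most $Cr^{p-H}$ to the integral of $|y-\tilde y|^p$. By (21), the distant part of the remaining region contributes uniformly little. Therefore

$$\delta^{-H}E\langle|y-\tilde y|^p\rangle\to c_p\,E\Big[\Delta\coth\frac{\Delta}{2\tau}\Big],\qquad c_p=\frac12\int|y-\tilde y|^p\,d\nu<\infty . \tag{30}$$

At $\tau=0$ this is (7), and $c_p>0$ by (9).

For $n>-1$ the constant $c_2$ can be found from the statistical tilt symmetry [17]. Restore the dependence on $x$ in (3). Then $\partial\langle y_i\rangle/\partial x_i$ equals the variance of $y_i$ under $\pi$, divided by $T$. By homogeneity, $E\langle y\rangle-x$ is constant. Hence, for every cutoff,

$$E\langle|y-y'|^2\rangle=2dT . \tag{31}$$

Comparison with (30) for $\lambda=1$ gives $c_2=d$. For general $\lambda$ we use the identity

$$|\langle\tilde y\rangle-\langle y\rangle|^2=\langle|y-\tilde y|^2\rangle-\tfrac12\langle|y-y'|^2\rangle-\tfrac12\langle|\tilde y-\tilde y'|^2\rangle .$$

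With (30) and (31) it gives

$$\delta^{-H}E|\tilde v-v|^2\to d\,E\big[\Delta\coth(\Delta/2\tau)-2\tau\big].$$

In the original units $\Delta$ and $\tau$ are multiplied by $\alpha k_*^{-H}=\delta^Hl^2/t$, and this becomes (6). The limit is positive because $\chi$ is not constant. This completes the proof of **A**.

To conclude, the small scales act on the developed flow, to leading order, through one random number attached to each competing maximum of the action. For $-1<n<1$ the energy of the resulting error decays as $1/t$, whatever the value of $n$. It was suggested in [5] that small-scale noise acts as a turbulent viscosity, and (29) gives this a precise meaning. At $\mu=0$, widely separated pairs $(y,\tilde y)$ are asymptotically distributed like two independent points of the unperturbed Hopf–Cole measure with viscosity $\mu_{\rm eff}=E|\Delta|/4$. We have not found the law of $\chi$ in closed form, nor the speed of convergence in (6).

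**References**

[1] J. M. Burgers, *The Nonlinear Diffusion Equation* (Reidel, 1974).

[2] J. Bec and K. Khanin, Phys. Rep. 447 (2007) 1.

[3] Z.-S. She, E. Aurell and U. Frisch, Commun. Math. Phys. 148 (1992) 623.

[4] S. N. Gurbatov, S. I. Simdyankin, E. Aurell, U. Frisch and G. Tóth, J. Fluid Mech. 344 (1997) 339.

[5] E. Aurell, S. N. Gurbatov and I. I. Wertgeim, Phys. Lett. A 182 (1993) 109; chao-dyn/9306011.

[6] S. N. Gurbatov and G. V. Pasmanik, JETP 88 (1999) 309.

[7] S. N. Gurbatov and A. V. Troussov, Physica D 145 (2000) 47; physics/0002043.

[8] P. Le Doussal, Ann. Phys. 325 (2010) 49; arXiv:0809.1192.

[9] C. Mönch, *Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion*, arXiv:2607.21374.

[10] E. Hashorva and S. Novikov, *Sharp persistence asymptotics for fractional Brownian motion*, arXiv:2612.33510.

[11] V. Chernozhukov, D. Chetverikov and K. Kato, Probab. Theory Relat. Fields 162 (2015) 47.

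[12] A. Belloni, E. X. Fang and S. Shen, *Anti-concentration inequalities for the difference of maxima of Gaussian random vectors*, arXiv:2408.13348.

[13] V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).

[14] J. Kim and D. Pollard, Ann. Statist. 18 (1990) 191.

[15] G. Pisier, in *Probability and Analysis*, Lecture Notes in Math. 1206 (Springer, 1986) 167.

[16] D. Slepian and H. O. Pollak, Bell Syst. Tech. J. 40 (1961) 43.

[17] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. 51 (1988) 1.
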